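\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{Large coefficients in Nullstellensatz proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\NS}{\ensuremath{\mathsf{NS}}}
\newcommand{\SA}{\ensuremath{\mathsf{SA}}}
\newcommand{\SOS}{\ensuremath{\mathsf{SOS}}}
\newcommand{\PC}{\ensuremath{\mathsf{PC}}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
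\newcommand{\PPADS}{\ensuremath{\mathsf{PPADS}}}
\newcommand{\PPA}{\ensuremath{\mathsf{PPA}}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A constant-degree Nullstellensatz refutation of a CNF may contain exponentially large numbers.
It was announced recently that they cannot always be removed within Nullstellensatz itself.
We show that passing to much stronger systems does not remove them either.
There are constant-width CNFs that have constant-degree Nullstellensatz refutations over $\Z$
but require exponential size in Sum-of-Squares, and hence in Sherali--Adams, with unary coefficients.
There are also constant-width CNFs that have constant-degree Nullstellensatz refutations over $\Q$
but require exponential size in Polynomial Calculus with unary coefficients.
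Each of the latter formulas is hard in exactly one characteristic, which is exponentially large.
In the other direction, we prove a local--global principle: an integer refutation with arbitrary
coefficients and a real refutation with small coefficients always combine into an integer
refutation with small coefficients. This gives a characterization of black-box {\PPAD}.
We show that refutations over all fields cannot replace the integer refutation in it.
\end{abstract}

\tableofcontents

\section{Introduction}
A Nullstellensatz ({\NS}) refutation \cite{BIKPP96} writes $1$ as a polynomial combination of the axioms.
It is the most basic algebraic proof. Both Polynomial Calculus ({\PC}) \cite{CEI96} and the
semialgebraic systems Sherali--Adams ({\SA}) and Sum-of-Squares ({\SOS}) contain it as a special case.
In characteristic zero each of these systems has two versions, according to whether the
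coefficients are written in binary or in unary \cite{BB22,GHJ24}. The unary versions have a meaning
of their own: unary {\NS} and unary {\SA} characterize the black-box search classes {\PPAD} and {\PPADS} \cite{GHJ24}.

For systems of equations that do not come from CNFs, it is known that huge coefficients may be
necessary \cite{OD17,RW17,Hak21,AGHT20,Ale21}. Much less is known for CNFs.
G\"o\"os et al.\ \cite{GHJ24} proved that unary {\SA} does not simulate Resolution.
Their map of simulations leaves it undecided whether {\NS} over $\Z$ is simulated by unary {\NS} or by unary {\SA}.
A negative answer for unary {\NS} has been announced by Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov.
We know this result only from the report in \cite{BFS26}, which does not mention {\SA}, {\SOS} or {\PC} in connection with it.
Braulov, Filmus and Smal \cite{BFS26} separate {\NS} over $\Q$ from {\NS} over $\Z$ by reducing proofs modulo a prime.
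That prime is smaller than their formula, so the rational refutation still has small numerators and denominators.

\emph{Our results.} We ask whether the large numbers in an {\NS} proof can be traded for stronger
reasoning, and what forces them to appear. The answers are as follows.
\begin{enumerate}
\item Can squares replace large coefficients? They cannot.
We give CNFs of constant width and size $O(n^2)$ that have constant-degree {\NS} refutations over $\Z$ with
$O(n)$-bit coefficients, but require size $2^{\Omega(n)}$ in unary {\SOS}
(Theorem~\ref{th:sos}, Corollary~\ref{cor:sos}). In particular, unary {\SA} does not simulate {\NS} over $\Z$.
\item Can dynamic reasoning replace them? For {\NS} over $\Q$, it cannot.
For every large prime $p$ we give a 3-CNF of size $O(\log^4 p)$ that has degree-3 {\NS} refutations in every
characteristic other than $p$, but requires {\PC} degree $\Omega(\log p)$ in characteristic $p$ (Theorem~\ref{th:pcp}).
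It follows that unary {\PC} does not simulate constant-degree {\NS} over $\Q$ (Corollary~\ref{cor:pc}).
\item The first obstacle lies at the reals and the second one lies at a prime. Are there any others?
For {\NS} there are none. A refutation over $\Z$ and a refutation over $\R$ with small coefficients
yield a unary refutation (Theorem~\ref{th:round}).
Thus membership in black-box {\PPAD} can be checked separately at the reals and at each prime power (Corollary~\ref{cor:ppad}).
Primes alone are not enough: a 3-CNF can have degree-3 refutations over every field and still
require polynomial degree over $\Z$ (Theorem~\ref{th:fields}).
\end{enumerate}

\emph{Our methods.}
The formula that is hard for {\SOS} asks for a flow on an expander, written in binary, that has a unit source and no sink.
We build a linear functional that is a pseudo-expectation up to an exponentially small error.
Approximate functionals of this kind are the usual way to bound coefficients \cite{PZ22,dRPR23}.
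Ours hides the sink under a random circulation with exponentially large values.
The main difficulty is to show that it is almost nonnegative on squares.
For Tseitin formulas modulo $2$ this is done by splitting the characters into finitely many classes and
choosing signs in each class \cite{Gri01}. Here the characters form a torus, and the relation between them
holds only approximately. We choose the phases separately at every point of the torus and bound the error in $L^2$.

Approximate functionals are of no use against {\PC}, where the error can double at every step.
Instead we reduce a rational proof modulo a prime and find this prime in one of the denominators.
This is the divisibility method of \cite{AGHT20,Ale21,AH22}, where it is applied to the Binary Value Principle, which is not a CNF.
To apply it to a CNF, we compress a pigeonhole principle with exponentially many pigeons into a small exact cover problem.
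The functional for the pigeonhole principle is standard (see \cite{BR98} and \cite{BFS26}).
We pass from {\NS} to {\PC} using representations of the symmetric group, a tool that was applied to {\PC} by Kraj\'{\i}\v{c}ek \cite{Kra01}.

The local--global principle has a short proof. It is classical that two ways of writing $1$ differ by a
combination of the trivial relations $f\cdot g-g\cdot f=0$, and we round this combination to integers.
Real fillings are rounded to integral ones in a similar spirit in quantitative topology \cite{CDMW18}.

\emph{The organization of the paper.} There are two preparatory sections:
\begin{description}
\item[Section~\ref{sec:prelim}.] Proof systems, complexity measures, and two standard lemmas.
\item[Section~\ref{sec:formulas}.] The two families of formulas and their short {\NS} proofs.
\end{description}
They are followed by one section for each question:
\begin{description}
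\item[Section~\ref{sec:sos}.] The lower bound for unary {\SOS}.
\item[Section~\ref{sec:pc}.] The lower bounds for {\PC} in characteristic $p$ and for unary {\PC}.
\item[Section~\ref{sec:local}.] The local--global principle, and the separation of $\Z$ from all fields.
\end{description}
\textbf{Section~\ref{sec:further}} lists the questions that we leave open.

\section{Preliminaries}\label{sec:prelim}
Every Boolean variable $x$ has a twin $\bar x$, and both are called literals.
An \emph{assignment} gives 0/1 values to the variables and sets $\bar x=1-x$.
A clause $C$ is represented by the monomial $t_C$ that equals $1$ exactly when $C$ is false.
The \emph{axioms} of a CNF are these monomials together with the Boolean axioms $x^2-x$ and $x+\bar x-1$.
For a real polynomial $f$, we write $\|f\|$ for the sum of the absolute values of its coefficients.
Logarithms are binary.

\subsection{Proof systems}
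Let $f_1,\dots,f_m$ be axioms with integer coefficients.

\begin{definition}[Nullstellensatz]
An $\NS_R$ derivation of a constant $c$ over a commutative ring $R$ is an identity $\sum_j q_jf_j=c$,
where the polynomials $q_j$ have coefficients in $R$. It is a refutation if $c=1$.
Its degree is $\max_j\deg(q_jf_j)$. If $R\subseteq\R$, its \emph{weight} is $\sum_j\|q_j\|$.
The unary size of an $\NS_\Z$ refutation is its weight.
\end{definition}

\begin{definition}[Sum-of-Squares]
An {\SOS} refutation is an identity of real polynomials
\[
\sum_j q_jf_j+\sum_k\alpha_kp_k^2=-1,\qquad \alpha_k\ge0 .
\]
Its degree is the largest degree of the polynomials $q_jf_j$ and $p_k$.
Its \emph{weight} is $\sum_j\|q_j\|+\sum_k\alpha_k\|p_k\|^2$.
Its monomials are those of the $q_j$ and the $p_k$.
It is an {\SA} refutation if every $p_k$ is a monomial.
\end{definition}

In \emph{unary} {\SOS} all coefficients, including the $\alpha_k$, are integers, and the right-hand side may be any
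negative integer. The size is the sum of the absolute values of the coefficients.
After division, a unary refutation of size $U$ becomes a refutation with at most $U$ monomials and weight at most $U^3$.

\begin{definition}[Polynomial Calculus]
A {\PC} refutation over a field is a sequence of polynomials that ends with $1$. Each of them is an axiom,
or a product of an earlier polynomial and a literal, or a combination $\alpha f+\beta g$ of two earlier polynomials.
The field elements $\alpha,\beta$ are the \emph{scalars} of the refutation.
Its degree is the largest degree of its polynomials.
\end{definition}

In \emph{unary} {\PC} the field is $\Q$, and the numerators and denominators of all coefficients and scalars are written in unary.
This includes integer proofs that end with any nonzero constant, since we can divide by it in the last step.

\begin{note}
In all lower bounds we regard polynomials as functions on assignments.
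Multiples of the Boolean axioms then vanish and are not counted, and the degree of a monomial is the number
of distinct variables in it. This only makes the lower bounds stronger.
All upper bounds are formal identities.
\end{note}

For a family $F=(F_n)$ of unsatisfiable CNFs in $n$ variables and of polylogarithmic width,
let $S(F)$ be the problem of finding a falsified clause. We use the following characterizations of decision tree
classes, see \cite{GHJ24}. The problem $S(F)$ is in $\PPAD^{dt}$ if and only if the $F_n$ have $\NS_\Z$ refutations of
polylogarithmic degree and quasipolynomial weight. The same holds for $\PPADS^{dt}$ and unary {\SA}.
It is in $\PPA_p^{dt}$ if and only if the $F_n$ have $\NS_{\F_p}$ refutations of polylogarithmic degree.

\subsection{Linear equations as CNFs}
Our formulas are systems of equations $L_j=0$, where each $L_j$ is a linear polynomial in at most $w=O(1)$
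variables with integer coefficients bounded by a constant.
We identify such a system with the CNF $F$ that contains, for every $j$ and every assignment $\sigma$ to the variables
of $L_j$ with $L_j(\sigma)\ne0$, the clause that forbids $\sigma$.
The CNF $F^\oplus$ is obtained in the same way after every variable $x$ is replaced by
$x'+x''-2x'x''$, that is, by $x'\oplus x''$. Its width is at most $2w$.

\begin{lemma}\label{lem:upper}
Suppose that $\sum_{j=1}^m\omega_jL_j=c$ with $\omega_j,c\in R$. Then $F$ and $F^\oplus$ have $\NS_R$ derivations of $c$
of degree at most $w$ and $2w$, respectively. They have $O(m)$ monomials and, if $R\subseteq\R$, weight $O(\sum_j|\omega_j|)$.
\end{lemma}
\begin{proof}
Let $g$ be $L_j$ or the result of the substitution into $L_j$. It is a multilinear polynomial in $O(1)$ variables.
Let $t_\sigma$ be the monomial that indicates an assignment $\sigma$ to these variables.
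The sum $\sum_\sigma g(\sigma)t_\sigma$ is a combination of clauses, and it turns into $g$ when every $\bar x$ is replaced by $1-x$.
Hence $g$ is an integer combination of axioms, of constant weight and of the required degree.
Multiply these combinations by $\omega_j$ and add them up.
\end{proof}

The next lemma is the usual restriction argument for $F^\oplus$, see \cite{Ben09}.

\begin{lemma}\label{lem:xor}
Suppose that $F^\oplus$ has an {\SOS} or {\PC} refutation with fewer than $(4/3)^k$ monomials.
Then $F$ has a refutation of degree at most $k+w$ in the same system.
For {\SOS} the weight does not increase. For {\PC} no new scalars other than $0$ and $1$ appear.
\end{lemma}
\begin{proof}
Independently for every $x$, choose one of $x',x''$ at random and fix it to a random bit.
Replace the other one by $x$ or $\bar x$, so that $x'\oplus x''=x$.
Every $t_C$ with $C\in F^\oplus$ becomes either zero or the monomial of a clause of $F$, so we get a refutation of $F$.
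A monomial that involves at least $k$ of the pairs $\{x',x''\}$ survives with probability at most $(3/4)^k$.
Hence some choice kills all such monomials in the refutation.
\end{proof}

\section{The formulas}\label{sec:formulas}
\subsection{Flows in binary}
Let $G=(V,E)$ be a 4-regular graph on $n$ vertices with edge expansion $h$: every set $A$ of at most $n/2$ vertices
is joined to its complement by at least $h|A|$ edges.
We fix a constant $h>0$ for which there are infinitely many such graphs \cite{HLW06}.
Orient $G$ along an Euler tour, so that every vertex has two incoming and two outgoing edges. Fix a vertex $v_0$.
For $y\in\Z^E$ put
\[
\dv y(v)=\sum_{e\in\mathrm{out}(v)}y_e-\sum_{e\in\mathrm{in}(v)}y_e .
\]
The formula says that $\ell$-bit numbers on the edges have divergence $1$ at $v_0$ and $0$ elsewhere.

\begin{definition}[$\Flow(G,\ell)$]
The variables are the digits $y_{e,i}$ for $0\le i<\ell$ and the carries $a_{v,i},b_{v,i}$ for $1\le i\le\ell$.
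We also use the constants $a_{v,0}=0$ and $b_{v,0}=[v=v_0]$.
The equations at a vertex $v$ are $L_{v,i}=0$ for $0\le i\le\ell$, where $L_{v,\ell}=a_{v,\ell}-b_{v,\ell}$ and, for $i<\ell$,
\[
L_{v,i}=\Bigl(\sum_{e\in\mathrm{out}(v)}y_{e,i}+a_{v,i}-2a_{v,i+1}\Bigr)
-\Bigl(\sum_{e\in\mathrm{in}(v)}y_{e,i}+b_{v,i}-2b_{v,i+1}\Bigr).
\]
\end{definition}

This is an 8-CNF of size $O(n\ell)$. Put $y_e=\sum_i2^iy_{e,i}$. The carries telescope, so
$\sum_{i=0}^{\ell}2^iL_{v,i}=\dv y(v)-[v=v_0]$. Summing over the vertices gives
\begin{equation}\label{eq:flow}
-\sum_{v\in V}\sum_{i=0}^{\ell}2^iL_{v,i}=1 .
\end{equation}
By Lemma~\ref{lem:upper}, $\Flow(G,\ell)$ has an $\NS_\Z$ refutation of degree $8$ and weight $O(n2^\ell)$.

\subsection{Exact covers}
\begin{definition}[$\Cover(H)$]
Let $H$ be a hypergraph without isolated points. There is a variable $x_e$ for every edge.
For a point $u$ that lies in the edges $e_1,\dots,e_k$, there are variables $s_{u,1},\dots,s_{u,k-1}$,
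constants $s_{u,0}=0$ and $s_{u,k}=1$, and equations
\[
s_{u,j}-s_{u,j-1}-x_{e_j}=0\qquad(1\le j\le k).
\]
\end{definition}

This is a 3-CNF saying that $H$ has a perfect matching. The left-hand sides at $u$ add up to $1-\sum_{e\ni u}x_e$.

\begin{definition}[$\Cover(M,N)$]
Let $M,N\ge2$. Write $M$ in base $-2$, as $M=\sum_{i=0}^{\ell}\beta_i(-2)^i$ with $\beta_i\in\{0,1\}$ and $\beta_\ell=1$.
Take disjoint sets $V_0,\dots,V_\ell$ of sizes
\[
n_0=2N+\beta_0,\qquad n_i=3N+\beta_i\quad(0<i<\ell),\qquad n_\ell=N+\beta_\ell .
\]
The edges of $H$ are all triples that consist of two points of $V_{i-1}$ and one point of $V_i$ for some $i$.
We put $\Cover(M,N)=\Cover(H)$.
\end{definition}

Here $\ell\ge2$ is even and $M>2^\ell-2^{\ell-1}-2^{\ell-3}-\dots\ge 2^\ell/3$.
So the formula has size $O(N^3\log M)$. Also $N\le n_i\le3N+1$ for all $i$.
Since $2+3\sum_{i=1}^{\ell-1}(-2)^i+(-2)^\ell=0$, we have $\sum_i(-2)^in_i=M$.
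Give the points of $V_i$ the weight $(-2)^i$. Then every edge has total weight zero, and therefore
\begin{equation}\label{eq:cover}
\sum_{i=0}^{\ell}\sum_{u\in V_i}(-2)^i\Bigl(1-\sum_{e\ni u}x_e\Bigr)=M .
\end{equation}
By Lemma~\ref{lem:upper}, $\Cover(M,N)$ has an $\NS_\Z$ derivation of $M$ of degree $3$ and weight $O(MN^3)$.
Thus it has a degree-3 refutation over every ring in which $M$ is invertible. Over $\Q$ this refutation has weight $O(N^3)$.

\section{Unary {\SOS} does not simulate $\NS_\Z$}\label{sec:sos}
\begin{theorem}\label{th:sos}
Let $1\le d<hn/12$. Every {\SOS} refutation of $\Flow(G,\ell)$ of degree at most $d$ has weight at least
\[
\frac{2^{\ell/2}}{40(n+1)^2}.
\]
\end{theorem}

Put $r=n+1$. Evaluating a refutation at any assignment shows that its weight is at least $1$.
So we assume throughout this section that $2^{\ell/2}>40r^2$.

\subsection{Proof strategy}
We construct a linear functional $\lambda$ with $\lambda(1)=1$, in three steps.
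\begin{itemize}
\item To evaluate a function that reads only a few edges, we send the unit of flow from $v_0$ to a vertex that these
edges do not cut off. Then we add a large random circulation and take the expectation.
\item Moving the sink has the same effect as shifting the circulation by a short vector.
So the choice of the sink hardly matters, and $\lambda$ almost vanishes on the multiples of the clauses.
\item We approximate the values of $\lambda$ on products by inner products of vectors. So $\lambda$ is almost nonnegative on squares.
\end{itemize}

\subsection{The functional}
Call a set $S\subseteq E$ \emph{small} if $|S|<hn/2$.
For such a set, $G-S$ has a component $K(S)$ with more than $n/2$ vertices.
Otherwise we could apply expansion to every component and get $2|S|\ge hn$.
If $S\subseteq T$ are small, then $K(T)\subseteq K(S)$.

A simple path from $u$ to $u'$, which may ignore the orientation, defines a \emph{unit flow}.
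This is a vector in $\{-1,0,1\}^E$ with divergence $\mathbf 1_u-\mathbf 1_{u'}$; it is zero if $u=u'$.
We fix the following objects.
\begin{itemize}
\item For every small $S$, a vertex $w_S\in K(S)$ and a unit flow $\gamma_S$ from $v_0$ to $w_S$.
\item For all small $S\subseteq T$, a unit flow $\rho(S,T)$ from $w_T$ to $w_S$ that vanishes on $S$.
It exists because both vertices lie in $K(S)$.
\end{itemize}
Let $\Lambda=\{z\in\Z^E:\dv z=0\}$ be the lattice of circulations, and put
\[
c(S,T)=\gamma_T+\rho(S,T)-\gamma_S .
\]
Then
\begin{equation}\label{eq:shift}
c(S,T)\in\Lambda,\qquad \|c(S,T)\|_\infty\le3,\qquad \gamma_S+c(S,T)\text{ agrees with }\gamma_T\text{ on }S .
\end{equation}

Fix a spanning tree of $G$. There are $r$ edges outside it, and the values on these edges identify $\Lambda$ with $\Z^r$.
Let $\kappa=\lfloor2^{\ell-1}/r\rfloor$ and $\eps=2r/\kappa$.
Let $B$ be the set of $z\in\Lambda$ with $0\le z_e-2^{\ell-1}<\kappa$ for every edge $e$ outside the tree.
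Since $B$ is a cube with side $\kappa$,
\begin{equation}\label{eq:box}
|B\,\triangle\,(B-c)|\le\eps\,\|c\|_\infty\,|B|\qquad\text{for all }c\in\Lambda .
\end{equation}
The constant vector $2^{\ell-1}$ is a circulation. Every $z\in B$ differs from it by a combination of the $r$ fundamental cycles
with coefficients below $\kappa$. So $|z_e-2^{\ell-1}|\le r(\kappa-1)\le2^{\ell-1}-2$ for all edges $e$.
Thus all entries of $z+\gamma_S$ lie in $[0,2^\ell)$.

Every $y\in\Z^E$ defines an assignment. The variables $y_{e,i}$ get the binary digits of $y_e\bmod2^\ell$.
The variables $a_{v,i}$ get the carries in the addition of the two outgoing numbers.
The variables $b_{v,i}$ get the carries in the addition of the two incoming numbers, with initial carry $b_{v,0}$.
Suppose that the entries of $y$ lie in $[0,2^\ell)$ and $\dv y(v)=[v=v_0]$.
Then the two sums at $v$ have the same digits, so all equations at $v$ hold.

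For a set $I$ of variables let $\chi_I=\prod_{x\in I}(1-2x)$, and let $\chi_I(y)$ be its value on the assignment defined by $y$.
Each variable is determined by one or two edges. Let $S(I)$ be the set of all these edges for the variables in $I$, so that $|S(I)|\le2|I|$.
The $\chi_I$ form a basis of the functions on assignments.
The coefficients of a monomial in this basis have absolute values that add up to at most $1$.

\begin{definition}[the functional $\lambda$]
For $|I|\le2d$ put $\lambda(\chi_I)=\E_{z\in B}\chi_I(z+\gamma_{S(I)})$, where $z$ is uniform.
Extend $\lambda$ linearly to all functions of degree at most $2d$.
\end{definition}

Note that $\lambda(1)=1$, and that every set of at most $6d$ edges is small.

\begin{lemma}\label{lem:consistent}
If $|I|\le2d$ and $T\supseteq S(I)$ is small, then $|\lambda(\chi_I)-\E_{z\in B}\chi_I(z+\gamma_T)|\le3\eps$.
\end{lemma}
\begin{proof}
Let $S=S(I)$. By \eqref{eq:shift}, $\chi_I(z+\gamma_T)=\chi_I(z+c(S,T)+\gamma_S)$. Now apply \eqref{eq:box}.
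\end{proof}

\begin{lemma}\label{lem:axioms}
If $C$ is a clause of $\Flow(G,\ell)$ and $t$ is a monomial with $\deg(t\,t_C)\le d$, then $|\lambda(t\,t_C)|\le3\eps$.
\end{lemma}
\begin{proof}
Let $C$ come from an equation at $v$, and let $I$ be the set of variables of $t\,t_C$.
Let $T$ consist of $S(I)$ and the four edges at $v$. Then $|T|\le2d+4\le6d$.
The vertex $v$ is isolated in $G-T$, so $w_T\ne v$.
Hence for every $z\in B$ the flow $z+\gamma_T$ satisfies all equations at $v$, and $t\,t_C$ vanishes on it.
Expand $t\,t_C$ in the basis $\chi_J$, $J\subseteq I$, and apply Lemma~\ref{lem:consistent} to every term.
\end{proof}

\subsection{The functional is almost nonnegative on squares}
\begin{lemma}[Gram vectors]\label{lem:gram}
There are vectors $\psi_I$, $|I|\le d$, in a complex Hilbert space such that
\[
|\lambda(\chi_I\chi_J)-\langle\psi_I,\psi_J\rangle|\le\eta:=9\eps+12r\sqrt\eps\qquad\text{whenever }|I|,|J|\le d .
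\]
\end{lemma}
\begin{proof}
Throughout the proof $S=S(I)$ and $T=S(J)$. Both sets have at most $2d$ edges.

\textbf{Step 1: inner products with a shift.}
Define unit vectors $\varphi_I\in\ell^2(\Lambda)$ and unitary operators $U_c$, $c\in\Lambda$, by
\[
\varphi_I(z)=|B|^{-1/2}\,\mathbf 1_B(z)\,\chi_I(z+\gamma_S),\qquad (U_c\varphi)(z)=\varphi(z+c).
\]
Let $c=c(S,S\cup T)$ and $c'=c(T,S\cup T)$. By \eqref{eq:shift},
\[
\langle U_c\varphi_I,U_{c'}\varphi_J\rangle=\frac1{|B|}\sum_{z\in(B-c)\cap(B-c')}(\chi_I\chi_J)(z+\gamma_{S\cup T}).
\]
By \eqref{eq:box}, summing over $B$ instead changes this number by at most $6\eps$.
By Lemma~\ref{lem:consistent}, the average over $B$ is within $3\eps$ of $\lambda(\chi_{I\triangle J})=\lambda(\chi_I\chi_J)$.
For any two sets $X,Y$ of at most $2d$ edges put
\[
g(X,Y)=c(X,X\cup Y)-c(Y,X\cup Y)=-g(Y,X).
\]
We have shown that
\begin{equation}\label{eq:step1}
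|\lambda(\chi_I\chi_J)-\langle U_{g(S,T)}\varphi_I,\varphi_J\rangle|\le9\eps .
\end{equation}

\textbf{Step 2: the Fourier transform.}
Consider the torus of characters $\theta\colon\Lambda\to\{\zeta\in\mathbb C:|\zeta|=1\}$ with the Haar probability measure.
The transform $\hat\varphi(\theta)=\sum_z\varphi(z)\overline{\theta(z)}$ is unitary, and it turns $U_c$ into multiplication by $\theta(c)$.

For a set $X$ of at most $2d$ edges, fix a maximal spanning forest of $G-X$.
Let $\mathcal C_X$ be the set of its fundamental cycles in $G-X$, viewed as circulations with entries $0,\pm1$.
There are at most $r$ of them. Put
\[
\delta_X(\theta)=\sum_{c\in\mathcal C_X}|\theta(c)-1| .
\]
A circulation $c$ that vanishes on $X$ is an integer combination of these cycles, with coefficients at most $\|c\|_\infty$ in absolute value. Therefore
\begin{equation}\label{eq:delta}
|\theta(c)-1|\le\|c\|_\infty\,\delta_X(\theta)\qquad\text{if $c\in\Lambda$ vanishes on }X .
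\end{equation}
A shift by $c\in\mathcal C_S$ does not change $\chi_I$, so $\|U_c\varphi_I-\varphi_I\|_2^2\le\eps$ by \eqref{eq:box}.
The triangle inequality in $L^2$ now gives
\begin{equation}\label{eq:conc}
\|\delta_S\,\hat\varphi_I\|_2\le r\sqrt\eps .
\end{equation}

\textbf{Step 3: going around a triangle.}
Let $R$ be a third set of at most $2d$ edges. Then $W=S\cup T\cup R$ is small. For $X,Y\in\{S,T,R\}$ put
\[
\pi(X,Y)=\rho(X\cup Y,W)+\rho(X,X\cup Y).
\]
This is a flow from $w_W$ to $w_X$. It vanishes on $X$, and its entries are at most $2$ in absolute value.
By the definitions, $g(X,Y)=\gamma_Y-\gamma_X+\pi(X,Y)-\pi(Y,X)$. So the circulation
$\Delta=g(S,T)+g(T,R)+g(R,S)$ equals
\[
\bigl(\pi(S,T)-\pi(S,R)\bigr)+\bigl(\pi(T,R)-\pi(T,S)\bigr)+\bigl(\pi(R,S)-\pi(R,T)\bigr).
\]
The three brackets are circulations that vanish on $S$, $T$ and $R$, respectively.
Their entries are at most $4$ in absolute value. By \eqref{eq:delta},
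\begin{equation}\label{eq:cocycle}
|\theta(\Delta)-1|\le4\bigl(\delta_S(\theta)+\delta_T(\theta)+\delta_R(\theta)\bigr).
\end{equation}

\textbf{Step 4: the phases.}
Order the sets of at most $2d$ edges arbitrarily, and let $R(\theta)$ be the first set $R$ that minimizes $\delta_R(\theta)$.
This choice is measurable and does not depend on $I$ or $J$. Define $\psi_I$ in $L^2$ of the torus by
\[
\psi_I(\theta)=\theta\bigl(g(S(I),R(\theta))\bigr)\,\hat\varphi_I(\theta).
\]
For $R=R(\theta)$ we have $\delta_R\le(\delta_S+\delta_T)/2$. Also $g(S,T)-\bigl(g(S,R)-g(T,R)\bigr)=\Delta$.
Hence \eqref{eq:cocycle}, the Cauchy--Schwarz inequality and \eqref{eq:conc} give
\[
|\langle U_{g(S,T)}\varphi_I,\varphi_J\rangle-\langle\psi_I,\psi_J\rangle|
\le6\int(\delta_S+\delta_T)\,|\hat\varphi_I|\,|\hat\varphi_J|\,d\theta\le12r\sqrt\eps .
\]
Together with \eqref{eq:step1} this proves the lemma.
\end{proof}

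\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{th:sos}]
Let $p$ be a real polynomial of degree at most $d$. Write $p=\sum_Ip_I\chi_I$, where $\sum_I|p_I|\le\|p\|$. By Lemma~\ref{lem:gram},
\[
\lambda(p^2)\ge\Bigl\|\sum_Ip_I\psi_I\Bigr\|_2^2-\eta\|p\|^2\ge-\eta\|p\|^2 .
\]
By Lemma~\ref{lem:axioms}, $\lambda(q\,t_C)\ge-\eta\|q\|$ for every summand $q\,t_C$ of the refutation.
Applying $\lambda$ to the refutation shows that its weight is at least $1/\eta$.
Finally, $\kappa\ge2^{\ell-2}/r$, so $\eps\le8r^22^{-\ell}$. Since $2^{\ell/2}>40r^2$, we get
\[
\eta\le72r^22^{-\ell}+34r^22^{-\ell/2}\le40r^22^{-\ell/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sos}
The 16-CNF $\Flow(G,n)^\oplus$ has size $O(n^2)$. It has an $\NS_\Z$ refutation of degree $16$ with $O(n^2)$ monomials
and $O(n)$-bit coefficients. Every {\SOS} refutation of it has $2^{\Omega(n)}$ monomials or weight $2^{\Omega(n)}$.
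In particular, it requires size $2^{\Omega(n)}$ in unary {\SOS} and in unary {\SA}.
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{eq:flow} and Lemma~\ref{lem:upper}.
For the lower bound, let $d$ be the largest integer below $hn/12$.
Apply Lemma~\ref{lem:xor} with $k=d-8$, and then Theorem~\ref{th:sos}.
\end{proof}

\begin{note}
1. For {\SA} we do not need Lemma~\ref{lem:gram}, because $\lambda(t)\ge-3\eps$ for every monomial $t$ of degree at most $d$
by Lemma~\ref{lem:consistent}. The bound on the weight then becomes $\Omega(2^\ell/n^2)$.
This matches the upper bound $O(n2^\ell)$ up to a polynomial factor.

2. The search problem of $\Flow(G,n)$ is not in $\PPADS^{dt}$, although the single identity \eqref{eq:flow}
puts it in $\PPA_p^{dt}$ for every prime $p$.
\end{note}

\section{Unary {\PC} does not simulate $\NS_\Q$}\label{sec:pc}
We first reduce $\Cover(M,N)$ to pigeonhole principles in which the numbers of pigeons and holes are congruent modulo $M$.
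This gives a degree lower bound modulo the large prime divisors of $M$. We then return to the rationals.

\subsection{A reduction to the pigeonhole principle}\label{sec:reduction}
Put $r_0=r_{\ell+1}=0$. Choose integers $r_\ell,\dots,r_1\ge3N+1$, in this order, so that the numbers
$m_i=r_i+2r_{i+1}$ satisfy $m_i\equiv n_i\pmod M$ for $i=\ell,\dots,1$.
We have $\sum_i(-2)^im_i=0$ and $\sum_i(-2)^in_i=M$, so the congruence also holds for $i=0$. Clearly $m_i\ge n_i$ for all $i$.

Take disjoint sets $A_i$ of $m_i$ \emph{pigeons}. Partition their union into triples, so that for each $i\ge1$ exactly $r_i$ triples have
two pigeons in $A_{i-1}$ and one in $A_i$.
Let $\Gamma$ be the disjoint union of the complete bipartite graphs $\Gamma_i$ between $A_i$ and $V_i$.

We work in the ring of functions on the set of all matchings of $\Gamma$, not necessarily perfect.
For a matching $P$, let $y_P$ be the indicator of containing $P$.
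These functions form a basis. The product $y_Py_Q$ is $y_{P\cup Q}$ if $P\cup Q$ is a matching, and zero otherwise.
For a vertex $v$ of $\Gamma$, let $z_v=1-\sum_{e\ni v}y_e$ be the indicator that $v$ is unmatched.

A matching of $\Gamma$ defines an assignment to the variables of $\Cover(M,N)$.
We set $x_e=1$ if the three points of $e$ are matched to the three pigeons of one triple.
The chosen edges are disjoint. We set $s_{u,j}=x_{e_1}+\dots+x_{e_j}$ for $0<j<k$, in the notation of the definition of $\Cover(H)$.
In this way every function $f$ on assignments becomes a function $f^*$ on matchings, and $f\mapsto f^*$ is a ring homomorphism.

\begin{lemma}\label{lem:reduction}
For every literal $x$, the function $x^*$ is an integer combination of the $y_P$ with $|P|\le3$.
For every clause $C$, the function $t_C^*$ is an integer combination of the $y_Pz_v$ with $|P|\le2$.
\end{lemma}
\begin{proof}
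The function $x_e^*$ is the sum of $y_P$ over all ways $P$ to match $e$ with a triple of pigeons.
The other literals are integer affine combinations of these functions.

The only equation that our assignments can violate is the last equation at a point $u$.
This happens exactly when no chosen edge contains $u$, and then all variables of this equation are zero.
So $t_C^*$ is either zero or the indicator that no chosen edge contains $u$. For $u\in V_i$ this indicator is
\[
z_u+\sum_{a\in A_i}y_{\{a,u\}}\,(z_{a'}+z_{a''}-z_{a'}z_{a''}),
\]
where $a',a''$ are the other two pigeons in the triple of $a$. It remains to expand $z_{a''}$ in the last product.
\end{proof}

Write $(n)_k=n(n-1)\cdots(n-k+1)$ and $k_i(P)=|P\cap\Gamma_i|$. Define a linear functional by
\[
\mu(y_P)=\prod_{i=0}^{\ell}\frac1{(n_i)_{k_i(P)}} .
\]
It makes sense over $\Q$ and over every field of characteristic greater than $3N+1$.

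\begin{lemma}\label{lem:design}
Suppose that $k_i(P)<N$ for all $i$. If $v$ is a pigeon or is covered by $P$, then $\mu(y_Pz_v)=0$.
If $v\in V_i$ is not covered by $P$, then
\[
\mu(y_Pz_v)=\mu(y_P)\,\frac{n_i-m_i}{n_i-k_i(P)} .
\]
\end{lemma}
\begin{proof}
If $P$ covers $v$, then $y_Pz_v=0$. Otherwise, adding an edge of $\Gamma_i$ to $P$ divides $\mu(y_P)$ by $n_i-k_i(P)$.
There are $n_i-k_i(P)$ ways to add an edge at a free pigeon of $A_i$, and $m_i-k_i(P)$ ways to add one at a free point of $V_i$.
\end{proof}

\subsection{A projection lemma}
Let $p>3N+1$ be a prime divisor of $M$, and let $\K$ be a field of characteristic $p$.
Call a $\K$-valued function on matchings \emph{$D$-bounded} if it is a combination of the $y_P$ with $k_i(P)\le D$ for all $i$.

\begin{lemma}\label{lem:projection}
Suppose that $N\ge3D+3$. For every $(D+3)$-bounded $g$ there is a $D$-bounded $g'$ such that $\mu(fg)=\mu(fg')$ for all $D$-bounded $f$.
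\end{lemma}
\begin{proof}
By linearity we may assume that $g=y_Q$. Since $\mu$ is multiplicative over the graphs $\Gamma_i$, it suffices to treat one of them.
So we have a set $A$ of $m$ pigeons and a set of $n$ points, where $m\ge n$, $m\equiv n\pmod p$, and $3D+3\le n<p$.
Given $|Q|\le D+3$, we need numbers $c_R\in\K$ such that
\begin{equation}\label{eq:projection}
\mu(y_Py_Q)=\sum_{|R|\le D}c_R\,\mu(y_Py_R)\qquad\text{whenever }|P|\le D .
\end{equation}

\textbf{The case $m=n$.} Here $\mu$ is the average over all perfect matchings, which we identify with the group $S_n$.
Consider the group algebra $\K[S_n]$ with the nondegenerate bilinear form $(f,g)\mapsto\mu(fg)$, where $fg$ is the pointwise product.
Let $U$ be the span of the restrictions of the $y_R$ with $|R|\le D$.
Both $U$ and the form are invariant under left translations, right translations and inversion. Hence so is $Z=U\cap U^\perp$.

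In particular, $Z$ is a two-sided ideal. For $f,g\in Z$, every value $\sum_\pi f(\pi)g(\pi^{-1}\sigma)$ of their convolution
is $n!$ times the form evaluated on two elements of $Z$. So $Z^2=0$.
Since $p>n$, the algebra is semisimple by Maschke's theorem, and thus $Z=0$.
Therefore $\K[S_n]=U\oplus U^\perp$, and the projection of $y_Q$ to $U$ gives a solution of \eqref{eq:projection}.

Average this solution over the permutations of the pigeons that fix every pigeon of $Q$.
The order of this group is invertible in $\K$, so we get a solution that is invariant under it.

\textbf{The general case.} Take a set $A'\subseteq A$ of $n$ pigeons that contains the pigeons of $Q$, and take the invariant solution for $A'$.
Every $R$ with $|R|\le D$ can be moved into $A'$ by a permutation of $A$ that fixes the pigeons of $Q$.
Use this to define $c_R$ for all such $R$. By invariance, the result does not depend on the permutation.

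By symmetry, it suffices to check \eqref{eq:projection} when the pigeons of $P$ lie in $A'$.
Let $X$ be the set of pigeons of $P$ and $Q$, and let $t=|X|\le2D+3$.
For a set $J\subseteq A\setminus X$ of size $j\le D$, consider the terms of the sum in which the pigeons of $R$ outside $X$ are exactly $J$.
Their total $\sigma_j$ depends only on $j$. Since $n-t\ge D$, we can compute it inside $A'$. So the right-hand side of \eqref{eq:projection} equals
\[
\sum_{j=0}^D\binom{m-t}{j}\sigma_j\quad\text{for }A,\qquad\text{and}\qquad\sum_{j=0}^D\binom{n-t}{j}\sigma_j\quad\text{for }A'.
\]
These sums are equal in $\K$, because $m\equiv n\pmod p$ and $j<p$. The left-hand side is the same for $A$ and for $A'$.
\end{proof}

\subsection{The lower bound in characteristic $p$}
\begin{theorem}\label{th:pcp}
Let $p>3N+1$ be a prime divisor of $M$. Over a field of characteristic $p$, every {\PC} refutation of $\Cover(M,N)$ has degree greater than $(N-3)/9$.
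\end{theorem}
\begin{proof}
Suppose that there is a refutation of degree $d\le(N-3)/9$. Put $D=3d$.
By Lemma~\ref{lem:reduction}, $f^*$ is $D$-bounded for every line $f$.
We show by induction that $\mu(f^*g)=0$ for every line $f$ and every $D$-bounded $g$.
\begin{itemize}
\item Let $f=t_C$. By Lemma~\ref{lem:reduction}, $f^*g$ is a combination of the $y_Pz_v$ with $k_i(P)\le D+2<N$.
Lemma~\ref{lem:design} gives the claim, because $n_i-m_i=0$ in the field.
\item If $f$ is a linear combination of earlier lines, the claim follows by linearity.
\item Let $f=xf_0$ for a literal $x$ and an earlier line $f_0$. The function $x^*g$ is $(D+3)$-bounded.
By Lemma~\ref{lem:projection}, $\mu(f_0^*\,x^*g)=\mu(f_0^*\,g')$ for some $D$-bounded $g'$.
This is zero by the induction hypothesis.
\end{itemize}
For the last line and $g=1$ we get $\mu(1)=0$, whereas $\mu(1)=1$.
\end{proof}

For $M=p$ and $N=\lceil\log p\rceil$ we obtain a 3-CNF of size $O(\log^4p)$ that requires degree $\Omega(\log p)$ in characteristic $p$.
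By \eqref{eq:cover}, it has degree-3 {\NS} refutations in all other characteristics.

\subsection{The lower bound over the rationals}
\begin{corollary}\label{cor:pc}
Let $p$ be a sufficiently large prime and $N=\lceil\log p\rceil$. The 6-CNF $\Cover(p,N)^\oplus$ has size $O(N^4)$.
It has an $\NS_\Q$ refutation of degree $6$ with $O(N^4)$ monomials and $O(N)$-bit coefficients.
Every {\PC} refutation of it over $\Q$ has $2^{\Omega(N)}$ monomials or contains a scalar whose denominator is divisible by $p$.
In particular, it requires size $2^{\Omega(N)}$ in unary {\PC}.
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{eq:cover} and Lemma~\ref{lem:upper}.
Let $d=\lfloor(N-3)/9\rfloor$. Suppose that a refutation has fewer than $(4/3)^{d-3}$ monomials and that $p$ divides the denominator of none of its scalars.
By Lemma~\ref{lem:xor}, $\Cover(p,N)$ has a refutation of degree at most $d$ with the same property of the scalars.

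By induction, every line takes only values whose denominators are prime to $p$.
The coefficients of its multilinear form in the variables $x$ are signed sums of these values, so the same holds for them.
Hence we can reduce all lines and scalars modulo $p$.
We get a refutation of degree at most $d$ over $\F_p$, contrary to Theorem~\ref{th:pcp}.
The last claim follows because $p>2^{N-1}$.
\end{proof}

\section{An integer proof and a small real proof give a small integer proof}\label{sec:local}
The formula $\Flow(G,n)$ has a short refutation over $\Z$, but its low-degree real refutations have large weight.
The formula $\Cover(p,N)$ has a real refutation of small weight, but it has no low-degree refutation over $\Z$.
In this section we show that a formula with neither defect has a short unary refutation.

\subsection{The local--global principle}
The next theorem applies to arbitrary integer axioms, not only to CNFs.

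\begin{theorem}\label{th:round}
Let $f_1,\dots,f_m$ be integer polynomials with $\|f_j\|\le K$. Suppose that they have
\begin{itemize}
\item an $\NS_\R$ refutation of degree $d_1$ with $s_1$ monomials and weight $W$, and
\item an $\NS_\Z$ refutation of degree $d_2$ with $s_2$ monomials and arbitrary coefficients.
\end{itemize}
Then they have an $\NS_\Z$ refutation of degree at most $d_1+d_2$ and weight at most $W+2Ks_1s_2$.
\end{theorem}
\begin{proof}
Write the two refutations as
\[
\sum_{i=1}^{s_1}a_ig_i=1,\qquad\sum_{k=1}^{s_2}b_kg'_k=1 .
\]
Here every $g_i$ and every $g'_k$ is a monomial times an axiom, $\sum_i|a_i|=W$, and $b_k\in\Z$.
Write $a_ib_k=u_{ik}+\phi_{ik}$ with $u_{ik}\in\Z$ and $0\le\phi_{ik}<1$. Put
\[
X_k=b_k-\sum_iu_{ik}g_i=\sum_i\phi_{ik}g_i,\qquad
Y_i=\sum_ku_{ik}g'_k=a_i-\sum_k\phi_{ik}g'_k .
\]
In each case the second equality comes from one of the two refutations.
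The first expressions show that $X_k$ and $Y_i$ have integer coefficients, and that
\[
\sum_kX_kg'_k+\sum_iY_ig_i=\sum_kb_kg'_k=1 .
\]
The second expressions show that $\deg X_k\le d_1$, $\|X_k\|\le Ks_1$, $\deg Y_i\le d_2$, and $\|Y_i\|\le|a_i|+Ks_2$.
\end{proof}

\begin{corollary}\label{cor:ppad}
Let $F=(F_n)$ be a family of CNFs in $n$ variables and of polylogarithmic width.
Then $S(F)\in\PPAD^{dt}$ if and only if, for some polylogarithmic $d=d(n)$, both of the following hold:
\begin{enumerate}
\item $F_n$ has an $\NS_\R$ refutation of degree at most $d$ and weight at most $2^d$;
\item for every prime power $q$, $F_n$ has an $\NS_{\Z/q\Z}$ refutation of degree at most $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
An $\NS_\Z$ refutation of polylogarithmic degree and quasipolynomial weight satisfies both conditions.
Conversely, a refutation of degree at most $d$ is a solution of a fixed system of linear equations with integer coefficients.
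By the Smith normal form, such a system is solvable over $\Z$ if it is solvable modulo every prime power.
So the second condition gives an $\NS_\Z$ refutation of degree at most $d$.
Both this refutation and the real one have $n^{O(d)}$ monomials. Apply Theorem~\ref{th:round} with $K=3$.
\end{proof}

\begin{note}
1. By Theorem~\ref{th:sos}, the first condition cannot be dropped.
By Theorem~\ref{th:pcp}, it is not enough to check the second one for primes of quasipolynomial size.

2. Let $p\ne p'$ be two $N$-bit primes. Consider $\Cover(p,N)^\oplus\wedge\Cover(p',N)^\oplus$, on disjoint variables.
We can derive $p$ and $p'$ from it over $\Z$, and hence also $1$. It also has a real refutation of weight $O(N^3)$.
By Theorem~\ref{th:round}, it has a unary {\NS} refutation of polynomial size.
Yet each of the two parts requires exponential size even in unary {\PC}.
So unary {\PC} lacks the feasible disjunction property; see \cite{HKT24} for this property and its role in total search problems.
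\end{note}

\subsection{Fields do not replace the integers}
We finally show that prime powers are needed in Corollary~\ref{cor:ppad}.
Let $F_N=\Cover(2^N,N)\wedge\Cover(K_{2N+1})$, where $K_{2N+1}$ is the complete graph and the two parts have disjoint variables.

\begin{theorem}\label{th:fields}
The 3-CNF $F_N$ has size $O(N^4)$. It has an {\NS} refutation of degree $3$ over every field, and over $\R$ this refutation has weight $O(N^3)$.
However, every $\NS_\Z$ refutation of $F_N$ has degree at least
\[
\frac{N}{3\log(3N+1)} .
\]
\end{theorem}
\begin{proof}
If the characteristic is not $2$, use \eqref{eq:cover}.
In characteristic $2$, the sum of $1-\sum_{e\ni u}x_e$ over the vertices $u$ of $K_{2N+1}$ equals $1$, and Lemma~\ref{lem:upper} applies.

For the lower bound, take the construction of Section~\ref{sec:reduction} with $M=2^N$, over $\Q$, and add $K_{2N+1}$ to $\Gamma$ as a new component.
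For its edges put $x_e^*=y_e$, and define the variables $s_{u,j}$ by partial sums as before.
Lemma~\ref{lem:reduction} still holds, since every new clause becomes $0$ or some $z_v$.
If $P$ has $k$ edges in $K_{2N+1}$, multiply the old value of $\mu(y_P)$ by $\prod_{j<k}(2N-2j)^{-1}$.
A vertex $v$ of $K_{2N+1}$ that is not covered by $P$ has $2N-2k$ uncovered neighbours, so $\mu(y_Pz_v)=0$ when $k<N$.
For all other vertices Lemma~\ref{lem:design} remains valid.

Consider an $\NS_\Z$ refutation of degree $d$. We may assume that $3d\le N$.
Its multipliers of the clauses have degree at most $d-1$.
So Lemma~\ref{lem:reduction} writes $1$ as an integer combination of the $y_Pz_v$ with $|P|\le3d-1<N$.
Each number $\mu(y_Pz_v)$ is an integer multiple of $2^N$ divided by a product of at most $3d$ positive integers, each at most $3N+1$.
Its 2-adic valuation is therefore at least $N-3d\log(3N+1)$.
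An integer combination of these numbers equals $\mu(1)=1$, so $N\le3d\log(3N+1)$.
\end{proof}

\section{Further research}\label{sec:further}
Our two lower bounds use different formulas, and neither argument gives the other bound.
In particular, we do not know whether unary {\PC} simulates {\NS} over $\Z$.
Such a refutation is valid modulo every prime, so divisibility does not help.
The flow formulas do not help either: unary {\PC} derives $\sum_v(a_{v,i}-b_{v,i})=0$ for $i=\ell,\ell-1,\dots,0$ in turn.
It is also open whether {\NS} over $\Q$ is simulated by the Positivstellensatz calculus with unary coefficients,
which has both squares and dynamic reasoning.

In terms of the size $s$ of the formula, our bounds are $2^{\Omega(s^{1/2})}$ for unary {\SOS} and $2^{\Omega(s^{1/4})}$ for unary {\PC}.
Can a formula with a constant-degree {\NS} refutation require unary size $2^{\Omega(s)}$?
Finally, the proof of Theorem~\ref{th:round} relies on the static form of {\NS}.
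Is there a local--global principle for {\PC}?

\end{document}
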